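\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}

\title{All limit laws for the peak of a cylindric plane partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find every scaling limit of a peak of a random cylindric plane partition with one weight parameter per diagonal. The profile, the width and the weights may vary in any way. Two explicit lengths $\sigma$ and $T$ govern the answer. When $\sigma+T$ is large, the variance of the peak is $\sigma^2+T^2$ up to absolute constants. If $\sigma/T\to0$ the limit is Gumbel. Otherwise it belongs to a family indexed by $\lim\sigma/T$ and two cube-summable sequences. For the trace-seam-volume measure, where Betea and Occelli treated two regimes, this gives the whole phase diagram. The classification carries over to inhomogeneous geometric last passage percolation and to $q$-Whittaker measures.
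\end{abstract}

\section{Introduction and main results}

\paragraph{Background and motivation.}
A cylindric plane partition~\cite{GK97} is a periodic sequence of interlacing partitions. Borodin~\cite{Bor07} showed that the natural measures on these objects become determinantal after a random shift. For the cylindric Plancherel measure, Betea and Bouttier~\cite{BB19} proved that the largest part goes from Gumbel to Tracy--Widom statistics through Johansson's finite temperature Airy law~\cite{Joh07}.

Betea and Occelli~\cite[Thm.~1]{BO22} considered a measure with volume parameter $q=e^{-\epsilon}$, trace parameter $a$ and width $2N$. They obtained a finite temperature Bessel law when $N$ and $\log a/\log q$ are fixed, and the finite temperature Airy law when $a$ and $N\epsilon^{2/3}$ are fixed. They left open the joint limit $a,q\to1$, $N\to\infty$, and the case of other profiles. The strongest later result we know for this measure is due to Dimitrov, Sarieddine, Yang and Zhou~\cite{DSYZ26}, who prove convergence of the whole line ensemble in the second of these regimes. Other particular scalings appear in~\cite{IMS22} and, at zero temperature, in~\cite{Joh08,BP08,Emr16,BO21,Dim24}.

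Each of these works prescribes how the parameters scale. We determine the law of the peak with no such assumption.

\paragraph{Main result.}
Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. A \emph{profile} of width $M$ declares each of the steps $1,\dots,M$ to be up or down, with both kinds present. A cylindric plane partition with this profile is a sequence of partitions
\[
\Lambda=(\lambda=\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(M)}=\lambda)
\]
with $\lambda^{(i-1)}\prec\lambda^{(i)}$ at up steps and $\lambda^{(i-1)}\succ\lambda^{(i)}$ at down steps. For any $q_1,\dots,q_M>0$ giving a finite total weight, set
\begin{equation}\label{eq:measure}
\P(\Lambda)\propto\prod_{i=1}^M q_i^{|\lambda^{(i)}|}.
\end{equation}
We study $\lambda_1$. By rotating the cylinder, this can be the top entry of any diagonal, and in particular any peak. If the down steps all come first, it is the largest part of $\Lambda$.

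Define $T>0$ and \emph{letters} $x=(x_i)$, $y=(y_j)$ by
\[
u=q_1\cdots q_M=e^{-1/T},\qquad x_i=\varrho\,q_i\cdots q_M\ \ (i\text{ up}),\qquad y_j=\varrho^{-1}q_1\cdots q_{j-1}\ \ (j\text{ down}).
\]
Finiteness of the total weight forces $u<1$ and $x_iy_j<1$. Form the multisets (\emph{alphabets}) $X=\{x_iu^k:k\ge0\}$ and $Y=\{y_ju^k:k\ge0\}$, listed as $X_1\ge X_2\ge\cdots$ and $Y_1\ge Y_2\ge\cdots$. Let
\[
\kappa_1(x)=\frac{x}{1-x},\qquad \kappa_2(x)=\frac{x}{(1-x)^2},\qquad \kappa_3(x)=\frac{x(1+x)}{(1-x)^3}
\]
be the first cumulants of the geometric law of ratio $x$. By monotonicity there is exactly one $\varrho>0$ for which all letters are less than $1$ and $\sum_X\kappa_2=\sum_Y\kappa_2$. We fix this \emph{balanced} value and put
\begin{equation}\label{eq:msigma}
m=\sum_{X\cup Y}\kappa_1,\qquad \sigma^3=\frac12\sum_{X\cup Y}\kappa_3 .
\end{equation}

The limit laws depend on nonincreasing nonnegative sequences $\theta,\eta$ with $\gamma:=1-\sum_i(\theta_i^3+\eta_i^3)\ge0$. Put $\Sigma=\sum_i(\theta_i+\eta_i)$ and, if $\Sigma<\infty$, put $D=\sum_i(\theta_i^2-\eta_i^2)$. Let $s_*=-\Sigma$ if $\gamma=0$, $\Sigma<\infty$ and $D=0$. Let $s_*=-\infty$ in all other cases. With $E(z)=(1-z)e^{z+z^2/2}$, define for $s,s'>s_*$
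\begin{gather}
\Phi(\zeta)=e^{\gamma\zeta^3/3}\prod_{i\ge1}\frac{E(-\eta_i\zeta)}{E(\theta_i\zeta)},\qquad
\varphi(s)=\int_{\mathcal C_+}\Phi(\zeta)e^{-s\zeta}\frac{d\zeta}{2\pi\ii},\qquad
\tilde\varphi(s)=\int_{\mathcal C_-}\frac{e^{s\zeta}}{\Phi(\zeta)}\frac{d\zeta}{2\pi\ii},\notag\\
K_{\theta,\eta}(s,s')=\int_0^\infty\varphi(s+v)\tilde\varphi(s'+v)\,dv.\label{eq:K}
\end{gather}
The contour $\mathcal C_\pm$ is a piecewise linear graph over the imaginary axis, oriented upward. It passes through $\pm\frac12$, stays in $\pm\Re\zeta\ge\frac12$, and equals $b\pm|v|+\ii v$ for large $|v|$. If $\gamma>0$ or $\Sigma=\infty$ we take $b=0$. Otherwise $b$ is any real number with $-\Sigma-bD<s$.

The proof will show that the integrals converge and do not depend on these choices. It will also show that $K_{\theta,\eta}$ is the kernel of a determinantal point process $\xi_1>\xi_2>\cdots$ on $(s_*,\infty)$, which is almost surely nonempty. Set
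\begin{equation}\label{eq:F}
F^{(\beta)}_{\theta,\eta}(s)=\E\prod_i\frac{1}{1+e^{\beta(\xi_i-s)}}\quad(0<\beta<\infty),\qquad F^{(\infty)}_{\theta,\eta}(s)=\P(\xi_1\le s).
\end{equation}

\begin{thm}\label{thm:main}
Take any sequence of measures~\eqref{eq:measure} along which $\sigma+T\to\infty$.
\begin{itemize}
\item[(i)] Suppose $\sigma/T\to0$. Let $g_0=\sum_{n\ge0}h_n(x)h_n(y)u^{-n}$, where $h_n$ is the complete symmetric polynomial. Then $g_0$ is eventually finite and
\[
\P\big(\lambda_1/T-\log(Tg_0)\le s\big)\to e^{-e^{-s}}.
\]
\item[(ii)] Suppose $\sigma/T\to\beta\in(0,\infty]$ and
\begin{equation}\label{eq:thoma}
\kappa_1(X_i)/\sigma\to\theta_i,\qquad \kappa_1(Y_i)/\sigma\to\eta_i\qquad\text{for every }i.
\end{equation}
Then $F^{(\beta)}_{\theta,\eta}$ is a continuous distribution function and
\[
\P\big((\lambda_1-m)/\sigma\le s\big)\to F^{(\beta)}_{\theta,\eta}(s).
\]
\end{itemize}
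In both cases all moments converge. Every sequence with $\sigma+T\to\infty$ has a subsequence of one of these two types.
\begin{itemize}
\item[(iii)] There are absolute constants $c,C>0$ such that every measure~\eqref{eq:measure} satisfies
\[
c\,(1+\sigma^2+T^2)\le1+\Var\lambda_1\le C\,(1+\sigma^2+T^2).
\]
If $\sigma+T$ stays bounded, then $\lambda_1$ has uniformly exponential tails.
\end{itemize}
\end{thm}

The trace-seam-volume measure of~\cite{BO22} has $N$ down steps followed by $N$ up steps, and
\begin{equation}\label{eq:tsv}
\P(\Lambda)\propto a^{|\lambda|}\,(a^{-1}q^{-N})^{|\lambda^{(N)}|}\,q^{|\lambda^{(1)}|+\dots+|\lambda^{(2N)}|}.
\end{equation}
For a function $f$ and $0<\beta\le\infty$, consider the Fredholm determinant $\det(1-K)_{L^2(s,\infty)}$ of
\begin{equation}\label{eq:ft}
K(x,y)=\int_\R\frac{f(x+v)f(y+v)}{1+e^{-\beta v}}\,dv.
\end{equation}
For $f=\Ai$ it is denoted $F^{(\beta)}_{\rm Airy}(s)$; thus $F^{(\infty)}_{\rm Airy}$ is the GUE Tracy--Widom law. For $f(x)=e^{-x/2}J_\alpha(2e^{-x/2})$ it is denoted $F^{(\beta)}_{\alpha,\rm Bessel}(s)$. These are the two families found in~\cite{BO22}.

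\begin{thm}\label{thm:phase}
In~\eqref{eq:tsv} write $q=e^{-\epsilon}$ and $a=e^{-\alpha\epsilon}$. Let $\epsilon\to0$, with $\alpha>-1$ and $N\ge1$ varying arbitrarily. The following limits hold in distribution.
\begin{itemize}
\item[(a)] If $\alpha\to-1$, then $(1+\alpha)(\epsilon\lambda_1-2\log\epsilon^{-1})$ tends to the exponential law of mean $1$.
\item[(b)] If $\alpha\to\alpha_0\in(-1,\infty)$ and $N\to N_0\le\infty$, then $\epsilon\lambda_1-2\log\epsilon^{-1}$ tends to $F^{(N_0)}_{\alpha_0,\rm Bessel}$.
\end{itemize}
Now let $\alpha\to\infty$, and put $\varsigma=\epsilon^{-1/3}a^{1/6}(1-\sqrt a)^{-2/3}$.
\begin{itemize}
\item[(c)] If $\varsigma\to\infty$ and $N\epsilon\varsigma\to\beta\in(0,\infty]$, then $\big(\lambda_1+2\epsilon^{-1}\log(1-\sqrt a)\big)/\varsigma$ tends to $F^{(\beta)}_{\rm Airy}$.
\item[(d)] If $N\epsilon(1+\varsigma)\to0$, then $N\epsilon\lambda_1-\log\frac{g_0}{N\epsilon}$ tends to the Gumbel law, where
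\[
g_0=\sum_{n\ge0}\binom{n+N-1}{n}_{\!q}^{2}(aq^{1-N})^n .
\]
\item[(e)] If $\varsigma^3\to\vartheta<\infty$ and $q^N\to u_0<1$, then $\lambda$ tends to the cylindric Plancherel measure
\[
\P(\lambda)\propto\sum_{\mu\subset\lambda}u_0^{|\mu|}\Big(\frac{((1-u_0)\vartheta)^{|\lambda/\mu|}\dim(\lambda/\mu)}{|\lambda/\mu|!}\Big)^2,
\]
where $\dim$ counts standard tableaux.
\end{itemize}
Every sequence of parameters with $\epsilon\to0$ has a subsequence in one of these five cases.
\end{thm}

\paragraph{Some remarks.}

\begin{rem}
The two regimes of~\cite[Thm.~1]{BO22} are (b) with $\alpha,N$ fixed and (c) with $a$ fixed and $\beta<\infty$. The constant $c_2$ there should not contain the factor $2^{-1/3}$; our value agrees with~\cite{DSYZ26}. In the joint limit $a,q\to1$, $N\to\infty$, case (b) applies if $\alpha$ has a finite limit $\alpha_0>-1$. If $\alpha\to\infty$, then $N\epsilon\varsigma\sim N(2/\alpha)^{2/3}$, so the passage from Gumbel to Tracy--Widom occurs at $N\asymp\alpha^{2/3}$.
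\end{rem}

\begin{rem}
Tracy--Widom fluctuations are predicted in~\cite[Rem.~5]{BO22} in two further situations, and neither prediction holds. If $a<1$ and $N$ are fixed and $q\to1$, then (d) gives the Gumbel law, with $g_0\to{}_2F_1(N,N;1;a)$. If $q$ is fixed, then $\sigma+T$ is bounded over all $a\le1$ and $N$, so $\lambda_1$ is tight.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} gives the Tracy--Widom law whenever $1+T+\kappa_1(X_1)+\kappa_1(Y_1)=o(\sigma)$. For $\gamma>0$ and $\Sigma<\infty$, the kernel~\eqref{eq:K} is, up to conjugation and an affine change of variables, one of those of Borodin--P\'ech\'e~\cite{BP08} and Dimitrov~\cite{Dim24}. Related kernels with nonsummable parameters occur in~\cite{Joh08,BLR19}. A fixed number of letters $x_i,y_j$ at distance of order $1/T$ from $1$ is the log-gamma polymer scaling of~\cite{IMS22}. Condition~\eqref{eq:thoma} is modeled on the description of limits by normalized largest parameters in~\cite{OV96}.
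\end{rem}

\begin{rem}\label{rem:exact}
We can say exactly which parameters occur in (ii). If $\beta<\infty$, each progression $(xu^k)_{k\ge0}$ that is visible in~\eqref{eq:thoma} produces an arithmetic progression of values $1/\theta_i$ with difference $\beta$. So the finite values $1/\theta_i$ form a union of such progressions, and likewise for $\eta$. In particular $\gamma>0$ or $\Sigma=\infty$.

There is no other constraint. Any lists $x,y$ with $x_iy_j<1$ and any $u\in(0,1)$ arise from~\eqref{eq:measure}, as explained after~\eqref{eq:pschur}. Let $n\to\infty$ and $T=n/\beta$. For $\beta=\infty$ take $T=1$ and regard each $1/\theta_i$, $1/\eta_i$ as a progression by itself. Suppose first that there are finitely many progressions. For one that starts at $r$, use the letter $e^{-r/n}$. Together these contribute $(1-\gamma+o(1))n^3$ to $\sigma^3$ and $O(n^2)$ to the sums of $\kappa_2$. Now add copies of the letter $\frac12$, each of which contributes order $T$ to both. Add $O(n^2/T)$ copies on one side to reduce the imbalance to $O(T)$, and then equal numbers on both sides to make $\sigma\sim n$. Exact balancing multiplies the letters by $1+O(Tn^{-3})$ and changes no limit. Infinitely many progressions are reached by a diagonal argument.
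\end{rem}

\section{Consequences for last passage percolation and $q$-Whittaker measures}

Place independent geometric variables of ratio $x_iy_j<1$ on the cells $(i,j)$ of a rectangle. Let $L_0$ be the last passage time between opposite corners. By the RSK correspondence, $L_0$ has the law of $\nu_1$ under the Schur measure $\P(\nu)\propto s_\nu(x)s_\nu(y)$~\cite{Joh00,Oko01}. Define $m$ and $\sigma$ by~\eqref{eq:msigma} for the finite alphabets $X=\varrho x$, $Y=\varrho^{-1}y$, with $\varrho$ balanced.

\begin{thm}\label{thm:lpp}
For all rectangles and all positive $x_i,y_j$ with $x_iy_j<1$, we have $1+\Var L_0\asymp1+\sigma^2$ with absolute constants. If $\sigma\to\infty$ and~\eqref{eq:thoma} holds, then $(L_0-m)/\sigma$ tends to $F^{(\infty)}_{\theta,\eta}$, with all moments.
\end{thm}

\begin{proof}
The convergence is Proposition~\ref{prop:zero} together with Lemma~\ref{lem:tight}. The variance bound follows as in the proof of Theorem~\ref{thm:main}(iii), with $T=0$ and $\lambda=\nu$.
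\end{proof}

Next let $\rho$ follow the $q$-Whittaker measure $\P(\rho)\propto P_\rho(x;u)Q_\rho(y;u)$. Let $\chi$ be an independent sum of independent geometric variables of ratios $u,u^2,u^3,\dots$. Imamura, Mucciconi and Sasamoto~\cite{IMS22} proved that $\rho_1+\chi$ has the law of $\lambda_1$ under~\eqref{eq:pschur} below. For the measure~\eqref{eq:tsv}, the same identity holds with the cylindrical last passage time of~\cite[Sec.~2]{BO22} in place of $\rho_1$. The next statement therefore covers that passage time too.

\begin{prop}
In case (i) of Theorem~\ref{thm:main}, $\rho_1/T-\log g_0\to0$ in probability. In case (ii), $(\rho_1+\E\chi-m)/\sigma$ converges in distribution. Its limit $R$ is characterized by the fact that $R+G/\beta$ has law $F^{(\beta)}_{\theta,\eta}$, where $G$ is an independent centered Gumbel variable.
\end{prop}

\begin{proof}
We have $\Var\chi=\sum_{k\ge1}\kappa_2(u^k)\le\pi^2T^2/6$ and $\P(\chi\le n)=\prod_{k>n}(1-u^k)$. So $\chi/T-\log T$ tends to the Gumbel law as $T\to\infty$, and its mean converges too. The Gumbel characteristic function $\Gamma(1-\ii t)$ has no zeros. Divide characteristic functions and apply L\'evy's continuity theorem.
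\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:phase}}

We first express the law of $\lambda_1$ through an ordinary Schur measure. We analyze the edge of that measure on one contour, a logarithmic spiral, which works for all alphabets. Exponential moments then control the particles far from the edge, and log-concavity supplies tightness.

\paragraph{Notation.}
The constants $c,C>0$ may change from line to line. We write $p=\kappa_1(x)$ for the letter $x$ under discussion, whether it lies in $X$ or in $Y$. Then $\kappa_2=p(1+p)$ and $\kappa_3=(1+2p)\kappa_2\ge2p^3$, so
\begin{equation}\label{eq:cubes}
\textstyle\sum_{X\cup Y}p^3\le\sigma^3.
\end{equation}
By diagonal extraction and Fatou's lemma, this proves the claim about subsequences in Theorem~\ref{thm:main}. From $1-xe^\tau=(1-x)(1-p(e^\tau-1))$ we get
\begin{equation}\label{eq:tilt}
\kappa_j(xe^\tau)=\kappa_j(x)\,e^{O((1+p)|\tau|)}\qquad\text{for }j\le3\text{ and complex }\tau\text{ with }(1+p)|\tau|\le\tfrac12 .
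\end{equation}
Since $\kappa_{j+1}=x\kappa_j'$ and $\kappa_3$ is increasing, comparison with an integral gives
\begin{equation}\label{eq:prog}
T\kappa_2(x)\le\sum_{k\ge0}\kappa_3(xu^k)\le T\kappa_2(x)+\kappa_3(x).
\end{equation}

For any alphabets $X,Y$ in $(0,1)$ with finite sums, balanced or not, define $m,\sigma$ by~\eqref{eq:msigma}. On the unit circle, expand
\[
\Psi(z)=\frac{\prod_{y\in Y}(1-y/z)}{\prod_{x\in X}(1-xz)}=\sum_{n\in\Z}\psi_nz^n,\qquad \frac1{\Psi(z)}=\sum_{n\in\Z}\tilde\psi_nz^{-n}.
\]
The function
\[
m(\tau)=\frac{d}{d\tau}\log\Psi(e^\tau)=\sum_X\kappa_1(xe^\tau)+\sum_Y\kappa_1(ye^{-\tau})
\]
is convex, with $m(0)=m$ and $m''(0)=2\sigma^3$. Balance means $m'(0)=0$.

Let $\nu$ have the Schur law $\P(\nu)\propto s_\nu(X)s_\nu(Y)$, and put $k_i=\nu_i-i+\frac12\in\Z':=\Z+\frac12$. \emph{Tilting} by $\tau$ means replacing $(X,Y)$ by $(e^\tau X,e^{-\tau}Y)$. It preserves the law of $\nu$ and replaces $m$ by $m(\tau)$.

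\paragraph{Reduction to a Schur measure.}
With $Q_i=q_1\cdots q_{i-1}$, the weight in~\eqref{eq:measure} equals $u^{|\lambda|}\prod_iQ_i^{|\lambda^{(i-1)}|-|\lambda^{(i)}|}$. So a down step carries a skew Schur function of the single variable $Q_i$, and an up step carries one of $1/Q_i$. The skew Cauchy identity~\cite[I.5]{Mac95} moves all down steps ahead of all up steps, at the cost of a factor independent of $\lambda$. The branching rule and homogeneity then give the periodic Schur measure
\begin{equation}\label{eq:pschur}
\P(\lambda)\propto\sum_\mu u^{|\mu|}s_{\lambda/\mu}(x)s_{\lambda/\mu}(y).
\end{equation}
The terms $\mu=\lambda$ and $\mu=\emptyset$ show that $u<1$ and $x_iy_j<1$. Conversely, expanding~\eqref{eq:pschur} by the branching rule gives a measure~\eqref{eq:measure} with one peak.

We use two known results. Okounkov~\cite{Oko01} proved that $\{k_i\}$ is determinantal with kernel $K_0$ below. Let $S\in\Z$ be independent of $\lambda$, with $\P(S=n)\propto u^{n^2/2}$. Borodin~\cite{Bor07} proved that $\{\lambda_i-i+\frac12+S\}$ is determinantal with kernel $K_u$; see also~\cite{BB19}. The kernels are
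\[
K_0(k,k')=\sum_{j\in\Z',\,j>0}\psi_{k+j}\tilde\psi_{k'+j},\qquad K_u(k,k')=\sum_{j\in\Z'}\frac{\psi_{k+j}\tilde\psi_{k'+j}}{1+u^j}.
\]
It follows that, for $\ell\in\Z$,
\begin{equation}\label{eq:mult}
\P(\lambda_1+S\le\ell)=\E\prod_{i\ge1}\frac1{1+e^{(k_i-\ell)/T}}.
\end{equation}
Identities of this kind are well known~\cite{Bor18,IMS22}, and the derivation is short. Put $f(k)=(1+u^{k-\ell})^{-1}$. For $j,k\in\Z'$ with $j>0$, let $A(j,k)=\psi_{j+k}\sqrt{f(k)}$ and $B(k,j)=\sqrt{f(k)}\,\tilde\psi_{k+j}$. Both operators are Hilbert--Schmidt, since $\psi_n$ and $\tilde\psi_n$ decay exponentially in $|n|$. The left side of~\eqref{eq:mult} is $\det(1-AB)$. The right side is $\det(1-BA)$, because $BA$ is the transpose of $\sqrt fK_0\sqrt f$.

Since $\E S^2=O(T)$, the shift is negligible on the scale $\sigma+T$ when $\sigma+T\to\infty$.

We will often delete the largest letters. Hats denote the objects attached to the remaining alphabets. If $r$ letters are deleted, there is a coupling in which
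\begin{equation}\label{eq:couple}
k_{i+r}\le\hat k_i\qquad\text{for all }i\ge1.
\end{equation}
Indeed, for one letter $x\in X$, take the joint law proportional to $s_{\nu/\hat\nu}(x)s_{\hat\nu}(\hat X)s_\nu(Y)$. It has the correct marginals by the branching and Cauchy identities, and it forces $\hat\nu\prec\nu$. Letters of $Y$ are treated symmetrically, and we iterate.

\paragraph{Log-concavity.}
The next lemma is a weighted Daykin--Daykin--Paterson inequality~\cite{DDP84,CP23}; for Schur measures see~\cite{BKM24}. We include a proof by cluster swapping~\cite{She05}.

\begin{lem}\label{lem:lc}
The laws of $\lambda_1$ and $\nu_1$ are log-concave on $\{0,1,2,\dots\}$.
\end{lem}

\begin{proof}
View $\Lambda$ as a finitely supported function from cells to nonnegative integers. Interlacing imposes inequalities $\Lambda(w)\ge\Lambda(w')$ for certain pairs of cells. Let $o$ be the cell of $\lambda_1$. Suppose $\Lambda(o)=k+1$ and $\Lambda'(o)=k-1$, and put $f=\Lambda$, $g=\Lambda'+1$.

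Join a constrained pair $(w,w')$ by an edge if $\min(f,g)(w)<\max(f,g)(w')$. Since both $f$ and $g$ obey the constraint, $f-g$ has the same strict sign at the two ends of an edge. Hence $f>g\ge1$ on the connected component of $o$, which is therefore finite. Exchange $f$ and $g$ on this component. Every constraint survives, since a constrained pair that leaves the component is not an edge.

Subtracting $1$ from the new $g$, we obtain two cylindric plane partitions with value $k$ at $o$. Their sum is $\Lambda+\Lambda'$, so the product of the weights is unchanged. The graph is also unchanged, so the map is injective. This proves the claim for $\lambda_1$. For $\nu_1$, let $u\to0$ in~\eqref{eq:pschur}, and then exhaust $X$ and $Y$ by finite alphabets.
\end{proof}

\begin{lem}\label{lem:tight}
Let $Z_n$ be log-concave integer random variables, and let $b_n\to\infty$. Suppose that the distribution functions of $(Z_n-a_n)/b_n$ converge at two points $s_1<s_2$ to two distinct values in $(0,1)$. Then $b_n\P(Z_n=k)\le Ce^{-c|k-a_n|/b_n}$ for all $k$ and all large $n$.
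\end{lem}

\begin{proof}
Let the largest probability $\pi_*$ be attained at $k_*$, and put $d=\lceil e/\pi_*\rceil$. Unimodality gives $\P(Z_n=k_*\pm d)\le1/d\le\pi_*/e$. Log-concavity then gives
\[
\P(Z_n=k)\le\pi_*e^{1-|k-k_*|/d}\le Cd^{-1}e^{-|k-k_*|/d}.
\]
The two limiting values differ, so $\pi_*\ge c/b_n$ and $d\le Cb_n$. They lie in $(0,1)$, so both points $a_n+b_ns_j$ are within $Cd$ of $k_*$. Hence $d\ge cb_n$ and $|k_*-a_n|\le Cb_n$.
\end{proof}

In Theorem~\ref{thm:main}, convergence of moments therefore follows from convergence in distribution.

\paragraph{The edge of an arbitrary Schur measure.}
On the spiral of angle $\pi/4$, the descent estimate holds for each letter separately.

\begin{lem}\label{lem:spiral}
Let $0<x<1$, $0\le r\le\pi$ and $z=e^{(1\pm\ii)r}$. With an absolute constant $c>0$,
\[
\max\Big(\log\Big|\frac{1-x}{1-xz}\Big|,\ \log\Big|\frac{1-x/z}{1-x}\Big|\Big)\le pr-c\,\frac{\kappa_3(x)\,r^3}{(1+pr)^2}.
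\]
\end{lem}

\begin{proof}
The functions $e^r\cos r-1-r$ and $1-e^{-r}\cos r-r$ vanish at $0$, as do their first derivatives. Their second derivatives are $-2e^{r}\sin r$ and $-2e^{-r}\sin r$. So both functions are at most $-cr^3$ on $[0,\pi]$. Also $|z-1|^2=2e^r(\cosh r-\cos r)\ge2r^2$, and $|1-1/z|^2\le2r^2$. With $w=2pr$ this yields
\begin{align*}
\Big|\frac{1-xz}{1-x}\Big|^2&=|1-p(z-1)|^2\ge1-w+\tfrac12w^2+cpr^3,\\
\Big|\frac{1-x/z}{1-x}\Big|^2&=|1+p(1-1/z)|^2\le1+w+\tfrac12w^2-cpr^3.
\end{align*}
The functions $w+\log(1-w+\frac12w^2)$ and $w-\log(1+w+\frac12w^2)$ vanish at $0$. Their derivatives are $\frac{w^2/2}{1\mp w+w^2/2}\ge\frac{w^2}{2(1+w)^2}$, so both are at least $\frac{w^3}{6(1+w)^2}$. This proves the lemma for $p\ge1$, where $\kappa_3\le6p^3$.

For $p\le1$ we have $w\le2\pi$ and $\kappa_3\le6p$. The two right sides above are then at least $e^{-w}(1+cpr^3)$ and at most $e^w(1-cpr^3)$ respectively, which is enough.
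\end{proof}

\begin{prop}\label{prop:zero}
Take a sequence of pairs of nonempty alphabets in $(0,1)$ with finite sums. Suppose that $\sigma\to\infty$, that $m'(0)=o(\sigma^2)$, and that~\eqref{eq:thoma} holds. Then, on every half-line $[s_0,\infty)$ with $s_0>s_*$, the points $(k_i-m)/\sigma$ converge in distribution, as a finite configuration, to the determinantal process with kernel $K_{\theta,\eta}$. Moreover $(\nu_1-m)/\sigma$ tends to $F^{(\infty)}_{\theta,\eta}$, which is a continuous distribution function.
\end{prop}

\begin{proof}
Take $h>0$ different from all $\theta_i,\eta_i$, and delete the letters with $p>h\sigma$. Eventually these are exactly the finitely many letters whose limit in~\eqref{eq:thoma} exceeds $h$. Define $\Sigma_h,D_h,\gamma_h$ like $\Sigma,D,\gamma$, using only the $\theta_i,\eta_i$ that exceed $h$. Then $\hat\sigma^3/\sigma^3\to\gamma_h$, and $\gamma_h\downarrow\gamma$ as $h\to0$. For real $b$ with $|b|h\le\frac14$, Taylor's formula and~\eqref{eq:tilt} give
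\begin{equation}\label{eq:mhat}
\frac{\hat m(b/\sigma)-m}{\sigma}=-\Sigma_h-bD_h+O(b^2\gamma_h)+o(1),
\end{equation}
with an absolute implied constant.

\emph{Local convergence.} Put
\[
\Phi_\sigma(\zeta)=\frac{\Psi(e^{\zeta/\sigma})}{\Psi(1)}e^{-m\zeta/\sigma},\qquad f_x(\tau)=\frac{1-x}{1-xe^\tau}\,e^{-\kappa_1(x)\tau-\kappa_2(x)\tau^2/2}.
\]
Then
\[
\Phi_\sigma(\zeta)=e^{m'(0)\zeta^2/(2\sigma^2)}\prod_Xf_x(\zeta/\sigma)\prod_Yf_y(-\zeta/\sigma)^{-1}.
\]
If $p/\sigma\to\theta_i>0$, then $f_x(\zeta/\sigma)\to1/E(\theta_i\zeta)$. For the undeleted letters,~\eqref{eq:tilt} gives $\log f_x(\tau)=\frac16\kappa_3\tau^3(1+O((1+p)|\tau|))$. For bounded $\zeta$ and small $h$, they contribute $\gamma_h\zeta^3/3+O(h|\zeta|^4)+o(1)$ to $\log\Phi_\sigma$. Letting $h\to0$, we see that $\Phi_\sigma^{\pm1}\to\Phi^{\pm1}$ locally uniformly away from the poles.

\emph{Decay.} Fix $s_0>s_*$, and choose $b$ and $\mathcal C_\pm$ as in~\eqref{eq:K} for $s=s_0$. We claim that for some $s_1<s_0$ and all large $\sigma$,
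\begin{equation}\label{eq:decay}
|\Phi_\sigma(\zeta)|^{\pm1}\le Ce^{s_1|\Im\zeta|}\qquad(\zeta\in\mathcal C_\pm,\ |\Im\zeta|\le\pi\sigma).
\end{equation}
Exchanging $X$ and $Y$ turns $\Phi_\sigma(\zeta)$ into $1/\Phi_\sigma(-\zeta)$ and changes the signs of $b$ and $D$. So it suffices to treat $\mathcal C_+$. By local convergence we need only consider $\zeta=b+|v|+\ii v$ with $R\le|v|\le\pi\sigma$, for a large fixed $R$.

Suppose $\gamma>0$ or $\Sigma=\infty$, so that $b=0$. Lemma~\ref{lem:spiral} with $r=|v|/\sigma$ gives
\[
\log|\Phi_\sigma(\zeta)|\le-c|v|\sum_{X\cup Y}\frac{\kappa_3}{\sigma^3}\,\frac{R^2}{(1+pR/\sigma)^2}.
\]
Splitting at $p=\sigma/R$ shows that the lower limit of the sum is at least $\frac12(R^2\gamma+\Sigma_{1/R})$. This tends to infinity with $R$, so~\eqref{eq:decay} holds with any $s_1$.

Suppose instead $\gamma=0$ and $\Sigma<\infty$. By~\eqref{eq:mhat} we can fix $h$ so that $\limsup(\hat m(b/\sigma)-m)/\sigma<s_0$. Put $z=e^{\zeta/\sigma}$. Apply Lemma~\ref{lem:spiral} to the undeleted letters, tilted by $b/\sigma$. It gives
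\[
\Big|\frac{\hat\Psi(z)}{\hat\Psi(1)}e^{-m\zeta/\sigma}\Big|\le\exp\Big(\int_0^{b/\sigma}(\hat m(\tau)-m)\,d\tau+\frac{\hat m(b/\sigma)-m}{\sigma}|v|\Big),
\]
and the integral is bounded. A deleted letter of $Y$ contributes the factor $|1+p(1-1/z)|\le1+|\zeta|$. A deleted letter of $X$ contributes $|1-p(z-1)|^{-1}\le C$, because $p>h\sigma$ and $z$ is at distance at least $c/\sigma$ from the positive axis. This proves~\eqref{eq:decay}.

\emph{The kernel.} In the strip $|\Im\zeta|\le\pi\sigma$, the poles of $\Phi_\sigma$ are the real numbers $\sigma\log(1/x)\ge\sigma/(1+p)>\frac12$. So for an integer $n=m+\sigma s$,
\[
\frac{\sigma\psi_n}{\Psi(1)}=\int_{\mathcal C_+\cap\{|\Im\zeta|\le\pi\sigma\}}\Phi_\sigma(\zeta)e^{-s\zeta}\frac{d\zeta}{2\pi\ii}.
\]
By~\eqref{eq:decay}, for $s\ge s_0$ this is $O(e^{-s/2})$ and converges locally uniformly to $\varphi(s)$. In the same way $\sigma\Psi(1)\tilde\psi_n\to\tilde\varphi(s)$. In particular $\varphi$ and $\tilde\varphi$ do not depend on the choice of contours; by Remark~\ref{rem:exact} this applies to every $(\theta,\eta)$. Riemann sums now give
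\[
\sigma K_0(m+\sigma s,m+\sigma s')\to K_{\theta,\eta}(s,s')
\]
locally uniformly, with the uniform bound $Ce^{-(s+s')/2}$. By Hadamard's inequality, the correlation functions and the Fredholm series on $[s_0,\infty)$ converge. This is the first assertion. It shows that for $s>s_*$,
\[
\P(\nu_1\le m+\sigma s)\to H(s):=\det(1-K_{\theta,\eta})_{L^2(s,\infty)}.
\]
The function $H$ is continuous and $H(\infty)=1$.

\emph{The limit is not degenerate.} Suppose $H\equiv1$. Then the limit process is empty, so $K_{\theta,\eta}(s,s)\equiv0$, and hence $\varphi\tilde\varphi\equiv0$. Both factors are analytic near $[s_0,\infty)$ by~\eqref{eq:decay}. By symmetry we may assume that $\varphi$ vanishes on $[s_0,\infty)$. For $\Re\omega<0$ we then have
\[
0=\int_{s_0}^\infty\varphi(s)e^{(s-s_0)\omega}\,ds=\int_{\mathcal C_+}\frac{\Phi(\zeta)e^{-s_0\zeta}}{\zeta-\omega}\frac{d\zeta}{2\pi\ii}.
\]
So this Cauchy integral vanishes to the left of $\mathcal C_+$. By the jump formula it equals $-\Phi(\omega)e^{-s_0\omega}$ to the right. That function must therefore be analytic there and tend to $0$ as $\omega\to+\infty$. If $\theta_1>0$, it has a pole at $1/\theta_1$. If $\theta_1=0$, then
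\[
(\log\Phi)'(\omega)=\omega^2\Big(\gamma+\sum_i\frac{\eta_i^3}{1+\eta_i\omega}\Big)\to+\infty .
\]
Either way we have a contradiction.

Thus $H$ takes two distinct values in $(0,1)$, and Lemmas~\ref{lem:lc} and~\ref{lem:tight} apply to $\nu_1$. If $s_*=-\infty$, tightness gives $H(-\infty)=0$, as required.

If $s_*$ is finite, we must show $H(s_*+)=0$. Since $H$ depends only on $(\theta,\eta)$, we may choose the alphabets. Take letters with $p=n\theta_i$ in $X$ and $p=n\eta_i$ in $Y$, and let $n\to\infty$. Then $\sigma\sim n$, $m'(0)=O(n)$ and $m=-ns_*$. As $\nu_1\ge0$, Lemma~\ref{lem:tight} gives $H(s)\le C(s-s_*)$.
\end{proof}

\paragraph{Exponential sums.}
For $t>0$ put
\[
W_t=\sum_ie^{tk_i},\qquad G_t(z)=\frac{\Psi(ze^{t/2})}{\Psi(ze^{-t/2})}=\sum_{d\in\Z}g_dz^d .
\]
Each letter contributes to $G_t$ a factor with nonnegative coefficients. If all letters are less than $e^{-t/2}$, multiplying the two series gives
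\[
\sum_{k\in\Z'}e^{tk}\psi_{k+j}\tilde\psi_{k+j'}=e^{-t(j+j')/2}g_{j-j'}.
\]
By Cauchy--Schwarz, the sum of the absolute values is $O(e^{-t(j+j')/2})$, which justifies the rearrangements below. Summing over $j=j'>0$ gives
\begin{equation}\label{eq:first}
\E W_t=\frac{g_0}{2\sinh(t/2)}.
\end{equation}
Suppose that all letters are less than $e^{-t}$. From $G_{2t}(z)=G_t(ze^{t/2})G_t(ze^{-t/2})$ we get
\begin{equation}\label{eq:second}
\E W_{2t}=\frac1{2\sinh t}\sum_{d\in\Z}e^{td}g_dg_{-d}=\sum_{j>0,\ j'\in\Z'}e^{-t(j+j')}g_{j-j'}g_{j'-j}.
\end{equation}
For a determinantal process, $\Var W_t=\E W_{2t}-\sum_{k,k'}e^{t(k+k')}K_0(k,k')K_0(k',k)$. The subtracted term is the part $j'>0$ of the last sum in~\eqref{eq:second}. Therefore
\begin{equation}\label{eq:var}
\Var W_t=\sum_{j>0>j'}e^{-t(j+j')}g_{j-j'}g_{j'-j}\le\sum_{d\ge1}d\,e^{td}g_dg_{-d}.
\end{equation}

From now on $X$ and $Y$ are finite unions of progressions of ratio $u$, with first terms $x_i$ and $y_j$. This property survives tilting and the deletion of the largest letters. At $t=1/T$ the product telescopes:
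\begin{equation}\label{eq:tele}
G_{1/T}(z)=\prod_i\frac1{1-x_iu^{-1/2}z}\prod_j\frac1{1-y_ju^{-1/2}/z}.
\end{equation}
Its constant term is the number $g_0$ of Theorem~\ref{thm:main}(i). Let $V=\sum_i\kappa_2(x_i)+\sum_j\kappa_2(y_j)$, and let $v_*$ be the largest term of this sum.

\begin{lem}\label{lem:moment}
Suppose that $1+p\le T$ for all letters; balance is not assumed. Let $0<t\le1/T$. If $t=1/T$ or $t\sigma^3\ge6v_*$, then, with an absolute constant $C$,
\[
\E\sum_ie^{t(k_i-m)}\le C\,(t\sigma)^{-3/2}e^{C(t\sigma)^3}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:tilt}, $\log G_t(1)=\int_{-t/2}^{t/2}m(\tau)\,d\tau\le tm+C(t\sigma)^3$. In view of~\eqref{eq:first}, it suffices to prove $g_0/G_t(1)\le C(t\sigma^3)^{-1/2}$.

Suppose $t\sigma^3\ge6v_*$. By~\eqref{eq:prog} we have $TV\ge\frac23\sigma^3$, so $tTV\ge4v_*$. Fix an angle $\phi$, and put $r=4\sin^2(\phi/2)$ and $f(\tau)=\log(1+r\kappa_2(e^\tau))$. The derivative $f'=(1+2\kappa_1)\frac{r\kappa_2}{1+r\kappa_2}$ is nonnegative and increasing. Since $|1-xe^{\ii\phi}|^2=(1-x)^2(1+r\kappa_2(x))$,
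\[
-2\log\frac{|G_t(e^{\ii\phi})|}{G_t(1)}=\sum_{x\in X\cup Y}\int_{-t/2}^{t/2}f'(\log x+\tau)\,d\tau\ge\frac{tT}2\sum_{x\in X\cup Y}\int_{-1/T}^0f'(\log x+\tau)\,d\tau .
\]
The last sum telescopes along each progression. It equals the sum of $\log(1+r\kappa_2)$ over the first terms, which is at least $(V/v_*)\log(1+rv_*)$ by concavity. Bernoulli's inequality gives
\[
|G_t(e^{\ii\phi})|/G_t(1)\le(1+rv_*)^{-tTV/(4v_*)}\le\big(1+tTV\sin^2(\phi/2)\big)^{-1}.
\]
Averaging over $\phi$ yields $g_0/G_t(1)\le(1+tTV)^{-1/2}\le C(t\sigma^3)^{-1/2}$.

Suppose now $t=1/T$ and $t\sigma^3<6v_*$. By~\eqref{eq:tele}, $g_0/G_t(1)$ is an atom of a signed sum of independent geometric variables. It is at most the largest atom of any one summand. Taking the summand of the largest letter $x$, we get $g_0/G_t(1)\le1-x\le v_*^{-1/2}\le C(t\sigma^3)^{-1/2}$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(i).}
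Put $t=1/T$. Here $T\to\infty$ and $p\le\sigma=o(T)$, so~\eqref{eq:first}--\eqref{eq:var} apply. We show that $W_t$ is concentrated.

The convex function $m(\cdot)$ has its minimum at $0$. Hence there is $\tau\in[-t/2,t/2]$ with $m(\tau+t/2)=m(\tau-t/2)$. For this $\tau$, the probability law $\pi(d)=g_de^{d\tau}/G_t(e^\tau)$ has mean zero. By~\eqref{eq:tele} it is a convolution of geometric laws and reflected geometric laws, so it is log-concave and positive on $\Z$. Write its variance as $\Delta^2-1$. By~\eqref{eq:tilt} and~\eqref{eq:prog},
\[
\Delta^2\le1+CV\le1+C\sigma^3/T=o(T^2).
\]

Let $\pi'$ be the law on $\Z$ proportional to $e^{-d^2/\Delta^2}$. Jensen's inequality for the concave interpolation of $\log\pi$, followed by Gibbs' inequality, gives
\[
\log\pi(0)\ge\sum_d\pi(d)\log\pi(d)\ge\sum_d\pi(d)\log\pi'(d)\ge-\log(C\Delta).
\]
By Chebyshev's inequality, for any integer $R\ge1$ some $d_0\in[R,2R]$ has $\pi(d_0)+\pi(-d_0)\le\Delta^2/R^3$. This is at most $\pi(0)/2$ when $R$ is a large constant multiple of $\Delta$. The sequence $g_dg_{-d}/g_0^2=\pi(d)\pi(-d)/\pi(0)^2$ is even and log-concave. It equals $1$ at $0$ and is less than $1/e$ at $d_0$. Hence it is at most $e^{1-|d|/(2R)}$ for all $d$.

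Since $tR\to0$, formulas~\eqref{eq:first}--\eqref{eq:var} give
\[
\E W_t\sim Tg_0,\qquad \frac{\Var W_t}{(\E W_t)^2}=O(t^2R^2)\to0,\qquad \frac{\E W_{2t}}{(\E W_t)^2}=O(tR)\to0 .
\]
Take $\ell=\lfloor T\log(Tg_0)+sT\rfloor$. Then, in probability,
\[
\sum_i\log\big(1+e^{t(k_i-\ell)}\big)=e^{-t\ell}W_t+O(e^{-2t\ell}W_{2t})\to e^{-s}.
\]
Part (i) follows from~\eqref{eq:mult}.\qed

\paragraph{Proof of Theorem~\ref{thm:main}(ii) for $\beta<\infty$.}
Here $s_*=-\infty$ by Remark~\ref{rem:exact}. Let $U_B=\sum_{k_i<m-B\sigma}e^{(k_i-m)/T}$. We claim that
\begin{equation}\label{eq:escape}
\lim_{B\to\infty}\limsup\,\P(U_B>\delta)=0\qquad\text{for every }\delta>0.
\end{equation}
Delete the letters with $p>h\sigma$, where $h$ is small. By~\eqref{eq:cubes} and~\eqref{eq:couple}, for $0<t\le1/T$,
\begin{equation}\label{eq:UB}
U_B\le h^{-3}e^{-B\sigma/T}+e^{-(1/T-t)B\sigma}\sum_ie^{t(\hat k_i-m)}.
\end{equation}

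Suppose $\gamma>0$, and take $t=1/(2T)$. Then $t\hat\sigma\asymp1$ and $\liminf t\hat\sigma^3/\sigma^2\ge\beta\gamma/2$, while $\limsup\hat v_*/\sigma^2\le h^2$. So Lemma~\ref{lem:moment} applies for small $h$. As $\hat m\le m$, the sum in~\eqref{eq:UB} has bounded mean, and~\eqref{eq:escape} follows.

Suppose $\gamma=0$, and take $t=1/T$. By symmetry we may assume $\theta_1>0$. The progression of $X_1$ supplies the values $(\theta_1^{-1}+k\beta)^{-1}$, $k\ge0$, to the sequence $\theta$. Comparison with an integral gives
\[
\beta\sum_{\theta_i>h}\theta_i\ge\log(\theta_1/h).
\]
For small $h$, the first of these values below $h$ is at least $h/2$. So~\eqref{eq:prog} gives $\hat\sigma^3\ge cTh^2\sigma^2$. Fix $b\ge0$, let $h$ be small in terms of $b$, and apply Lemma~\ref{lem:moment} after tilting by $b/\sigma$. By~\eqref{eq:tilt}, the tilt changes $\hat\sigma$ and each $p$ by at most an absolute factor. Using~\eqref{eq:mhat}, we obtain
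\[
\limsup\,\E\sum_ie^{(\hat k_i-m)/T}\le\frac Ch\exp\big(-\beta\Sigma_h-\beta bD_h+Cb^2\gamma_h\big),
\]
where $C$ depends only on $\beta$.

If $\eta_1>0$, take $b=0$. The bound is then at most $Ch/(\theta_1\eta_1)$. If $\eta_1=0$, then $D_h\ge\theta_1^2$. The upper limit of the bound as $h\to0$ is then at most $C\theta_1^{-1}e^{-\beta b\theta_1^2}$, and we take $b$ large. In both cases the bound can be made arbitrarily small. Letting $B\to\infty$ in~\eqref{eq:UB} proves~\eqref{eq:escape}.

Now take $\ell=\lfloor m+s\sigma\rfloor$ in~\eqref{eq:mult}. By Proposition~\ref{prop:zero}, the expected product over $k_i\ge m-B\sigma$ tends to $\E\prod_{\xi_i\ge-B}(1+e^{\beta(\xi_i-s)})^{-1}$. The product of the other factors lies in $[e^{-CU_B},1]$. Letting $B\to\infty$, we find that~\eqref{eq:mult} tends to $F^{(\beta)}_{\theta,\eta}(s)$.

Finally, \eqref{eq:escape} passes to the limit process and shows that $\sum_ie^{\beta\xi_i}<\infty$ almost surely. This sum is positive, since the process is nonempty. So $F^{(\beta)}_{\theta,\eta}$ is a continuous distribution function, and we may remove the shift $S$.\qed

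\paragraph{Proof of Theorem~\ref{thm:main}(ii) for $\beta=\infty$.}
Let $\ell=\lfloor m+s\sigma\rfloor$. For $\delta>0$, the right side of~\eqref{eq:mult} is at most $\P(k_1\le\ell+\delta\sigma)+e^{-\delta\sigma/T}$. By Proposition~\ref{prop:zero}, its upper limit is at most $F^{(\infty)}_{\theta,\eta}(s)$.

For the lower bound we may assume $s>s_*$. Choose $s'\in(s_*,s)$, and put
\[
\ell'=m+s'\sigma,\qquad U=\sum_{k_i\le\ell'}e^{(k_i-\ell')/T}.
\]
On the event $k_1\le\ell'$, the product in~\eqref{eq:mult} is at least $\exp(-e^{-(\ell-\ell')/T}U)$. It therefore suffices to prove
\begin{equation}\label{eq:U}
\E U\le e^{o(\sigma/T)}
\end{equation}
and then to let $s'\uparrow s$. In proving~\eqref{eq:U} we may pass to subsequences. The $k_i$ are distinct, so $U\le1/(1-u)\le1+T$. Hence we may assume $T\to\infty$.

This time delete the letters with $p>T/2$. By~\eqref{eq:cubes} and~\eqref{eq:couple}, for $0<t\le1/T$,
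\begin{equation}\label{eq:U2}
U\le(2\sigma/T)^3+\sum_ie^{t(\hat k_i-\ell')}.
\end{equation}
We have $\hat\sigma\ge cT$. This is clear if nothing was deleted. Otherwise, the first surviving letter of a shortened progression has $p\ge cT$, because $1/\kappa_1(xu)=e^{1/T}(1+1/\kappa_1(x))-1$.

If $\hat\sigma/T\to\infty$, apply Lemma~\ref{lem:moment} with $t=1/\hat\sigma$. This is allowed since $\hat v_*\le T^2$. The sum in~\eqref{eq:U2} then has mean at most $Ce^{|s'|\sigma/\hat\sigma}=e^{o(\sigma/T)}$.

It remains to treat $\hat\sigma\asymp T$. Apply Lemma~\ref{lem:moment} with $t=1/T$, after tilting by $b/\sigma$ for a fixed $b$. The tilt multiplies each remaining $p$ by $1+o(1)$. The sum in~\eqref{eq:U2} has mean at most $Ce^{(\hat m(b/\sigma)-\ell')/T}$, so we need only find $b$ with $\hat m(b/\sigma)\le\ell'$ eventually.

Let $P_1$ be the sum of $p$ over the deleted letters. Let $P_2$ be the sum of $\kappa_2$ over those deleted from $X$, minus the same sum for $Y$. By balance and Taylor's formula,
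\[
\hat m(b/\sigma)=m-P_1-bP_2/\sigma+o(\sigma).
\]
If $P_1/\sigma\to\infty$, take $b=0$. Otherwise we may assume $P_1=O(\sigma)$. Then $\Sigma\le\liminf P_1/\sigma<\infty$. The deleted letters with $p\le h\sigma$ contribute $O(h\sigma^2)$ to the sum of $\kappa_2$, and $O(h^2\sigma^3)$ to the sum of $\kappa_3$. Since $\hat\sigma=o(\sigma)$, letting $h\to0$ shows that $\gamma=0$ and $P_2/\sigma^2\to D$. As $s'>s_*$, there is $b$ with $-\Sigma-bD<s'$, and this $b$ works.\qed

\paragraph{Proof of Theorem~\ref{thm:main}(iii).}
Suppose $\sigma+T\le R$, and put $t=1/(1+R)$. Then $p\le R$ and $m\le2\sigma^3$. By~\eqref{eq:first} and~\eqref{eq:tilt}, $\E W_t\le G_t(1)/t\le e^{Ctm}/t$, which is bounded in terms of $R$. Since $S$ is symmetric,~\eqref{eq:mult} gives
\[
\P(\lambda_1>\ell)\le2\,\P(\lambda_1+S>\ell)\le2\,\E\sum_i\min\big(1,e^{(k_i-\ell)/T}\big)\le2e^{-t\ell}\,\E W_t .
\]
This is the tail bound.

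Suppose that $(1+\Var\lambda_1)/(1+\sigma^2+T^2)$ tends to $0$ or $\infty$ along some sequence of measures. The tail bound forces $\sigma+T\to\infty$. Along a subsequence, (i) or (ii) applies. The rescaled variance then converges to the variance of a continuous law with exponential tails, which is positive and finite. This is a contradiction.\qed

\paragraph{Proof of Theorem~\ref{thm:phase}.}
In~\eqref{eq:tsv} we have $q_N=a^{-1}q^{1-N}$ and $q_{2N}=aq$, and the other $q_i$ equal $q$. Put $A=(1+\alpha)/2$. Then $T=1/(N\epsilon)$, the lists $x$ and $y$ both consist of $q^A,\dots,q^{A+N-1}$, and $X=Y=\{q^{A+i}:i\ge0\}$.

Since $\theta=\eta$, we have $\tilde\varphi=\varphi$. For $\beta<\infty$, we use $\det(1-AB)=\det(1-BA)$ as in the proof of~\eqref{eq:mult}. It identifies~\eqref{eq:F} with the determinant of~\eqref{eq:ft} for $f=\varphi$, provided that
\begin{equation}\label{eq:HS}
\int_\R\varphi(x)^2\log(1+e^{\beta x})\,dx<\infty ,
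\end{equation}
which is the Hilbert--Schmidt condition. For $\beta=\infty$ the identification is immediate. Also, taking logarithmic derivatives in the classical limit $\Gamma_q\to\Gamma$ gives
\begin{equation}\label{eq:digamma}
\epsilon\sum_{i\ge0}\kappa_1(q^{A+i})=\log\epsilon^{-1}-\frac{\Gamma'(A)}{\Gamma(A)}+o(1),
\end{equation}
locally uniformly in $A>0$.

(a) Here $A\to0$, so $\sigma\sim2^{1/3}/(A\epsilon)$ and $\sigma/T\to\infty$. We get $\theta=\eta=(2^{-1/3},0,0,\dots)$. The one-letter alphabets $X=Y=\{q^A\}$ have the same $\theta,\eta$ and asymptotically the same $\sigma$. For them $\nu_1$ is geometric of ratio $q^{2A}$, so $2A\epsilon\nu_1$ tends to the exponential law. By~\eqref{eq:digamma} at $A+1$, the two values of $m$ differ by $2\epsilon^{-1}(\log\epsilon^{-1}+O(1))$. Comparing Theorem~\ref{thm:main}(ii) with Proposition~\ref{prop:zero} gives (a).

(b) Write $A$ for its limit $(1+\alpha_0)/2$, and put $\delta=2\Gamma'(A)/\Gamma(A)$. By dominated convergence, $\epsilon\sigma\to c_0:=\big(2\sum_{i\ge0}(A+i)^{-3}\big)^{1/3}$. So $\theta_{i+1}=1/(c_0(A+i))$, $\gamma=0$ and $\beta=c_0N_0$. The Weierstrass product for $\Gamma$ gives
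\[
\Phi(c_0\zeta)=e^{\delta\zeta}\,\frac{\Gamma(A-\zeta)}{\Gamma(A+\zeta)}.
\]
By~\eqref{eq:digamma}, the variable $\epsilon\lambda_1-2\log\epsilon^{-1}$ corresponds to the coordinate $x=c_0s-\delta$. Close $\mathcal C_+$ to the right, where the integrand decays faster than exponentially away from its poles. The residues give
\[
\frac{\varphi(s)}{c_0}=\sum_{n\ge0}\frac{(-1)^ne^{-(A+n)x}}{n!\,\Gamma(2A+n)}=e^{-x/2}J_{\alpha_0}(2e^{-x/2}).
\]
The square of this function is $O(e^{-x/2})$ as $x\to-\infty$. In the coordinate $x$ the inverse temperature is $N_0\ge1$, so~\eqref{eq:HS} holds. This proves (b).

(c), (d) Let $\alpha\to\infty$. Apply~\eqref{eq:prog} with ratio $q$, and note that $\epsilon\kappa_3(q^A)/\kappa_2(q^A)\le\epsilon+2/A\to0$. Together with~\eqref{eq:tilt}, this gives
\[
\sigma^3\sim\epsilon^{-1}\kappa_2(\sqrt a)=\varsigma^3,\qquad \kappa_1(\sqrt a)\sim\kappa_1(q^A)=o(\sigma).
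\]
Comparison with an integral gives $|m+2\epsilon^{-1}\log(1-\sqrt a)|\le2\kappa_1(\sqrt a)=o(\sigma)$. In case (c) we thus have $\theta=\eta=0$, $\Phi(\zeta)=e^{\zeta^3/3}$ and $\varphi=\Ai$, so Theorem~\ref{thm:main}(ii) gives the claim. Case (d) is Theorem~\ref{thm:main}(i), since $h_n(x)=q^{An}\binom{n+N-1}{n}_q$.

(e) Here $a\to0$ and $\sqrt a/\epsilon\to\vartheta$. The power sums of $x$ satisfy $\mathsf p_1\to(1-u_0)\vartheta$ and $\mathsf p_k\le a^{(k-1)/2}\mathsf p_1$. So each weight in~\eqref{eq:pschur} tends to the stated one. By~\cite{Bor07}, the total weight is $\prod_{k\ge1}(1-u^k)^{-1}\exp\frac{\mathsf p_k^2}{k(1-u^k)}$, and it converges to the corresponding total.

Finally, pass to a subsequence along which $\alpha$ and $N$ have finite or infinite limits. If $\alpha$ stays bounded, we are in (a) or (b). Otherwise we may also assume that $\varsigma$, $N\epsilon$ and $N\epsilon\varsigma$ have limits in $[0,\infty]$. If $\varsigma\to\infty$ we are in (c) or (d). If $\varsigma$ stays bounded we are in (d) or (e).\qed

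\section{Conclusion}

For every profile and every choice of diagonal weights, the fluctuations of a large peak have order $\sigma+T$, and Theorem~\ref{thm:main} lists all their limit laws. The Bessel, Airy, Tracy--Widom and Gumbel limits of earlier work are special cases.

Three questions are not settled here. First, our results concern one diagonal at a time. For a profile with several peaks they give the law of each peak, but not that of the highest one. Second, we do not construct line ensembles for general $(\beta,\theta,\eta)$, as~\cite{DSYZ26} does for $\theta=\eta=0$. Third, the compactness argument gives no rate of convergence.

\end{document}
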